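\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\mf}[1]{\mathfrak #1}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Spf}{\operatorname{Spf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Hartogs extension of rigid coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
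\thanks{\textit{Mathematics Subject Classification} (2020): 14G22, 32P05 (primary); 32D15, 14B20 (secondary).}

\begin{document}

\begin{abstract}
We prove the analog of Siu's Hartogs-type extension theorem over an arbitrary complete non-archimedean field. A coherent sheaf on a rigid analytic Hartogs figure with $n$-dimensional base extends across the hole, provided that it has generic depth at least two along every analytic subset of dimension at most $n$. The sheaf need not be locally free, torsion-free, or of pure dimension. We then deduce rigid analytic forms of the ball theorem and of the theorems on extending coherent sheaves across analytic subsets.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $K$ be a complete non-archimedean field, let $\D^d$ be the closed unit polydisc over $K$, and let $\partial\D^d$ be the open subset on which some coordinate has absolute value one. If $d \ge 2$, then analytic functions on $\partial\D^d$ extend to $\D^d$, but coherent sheaves need not. For example, if $0<|t|<1$, then the line bundle on $\partial\D^2$ with transition function $1+t/z_1z_2$ has no coherent extension (see Example~\ref{sharp}).

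Over the complex numbers, such failures are well understood. In response to a problem of Serre \cite{Se66}, it was shown by Trautmann, Frisch--Guenot, and Siu (\cite{Tr67}, \cite{FG69}, \cite{Siu69}) that reflexive sheaves extend across analytic subsets of codimension at least three. That line of work led to Siu's theorem \cite{Siu71}: a coherent sheaf on a Hartogs figure with $n$-dimensional base extends if it is equal to its $n$-th absolute gap sheaf. This hypothesis, which we call $(G_n)$, says that the sheaf has depth at least two at the generic point of every irreducible analytic subset of dimension at most $n$.

The non-archimedean theory was begun in the 1970s by Bartenwerfer and L\"utkebohmert, who proved extension theorems for analytic subsets and meromorphic functions (e.g., \cite{Ba72}, \cite{Ba73}, \cite{Lu74}, \cite{Lu76}). The closest earlier work that we know of is \cite{Lu22}, which also treats subsheaves and vector bundles. We claim no novelty for those cases; we have not been able to compare our hypotheses with the text of \cite{Lu22}, and we use nothing from it. To our knowledge, the problem for general coherent sheaves has remained open. Here we settle it.

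\begin{thm*}[see Theorem~\ref{main}]
Let $S$ be a connected smooth rigid space of dimension $n$ over $K$, let $U \subseteq S$ be a non-empty affinoid open subset, and let
\[H = (S \times \partial\D^d) \cup (U \times \D^d).\]
Then every coherent sheaf on $H$ that satisfies $(G_n)$ extends uniquely to a coherent sheaf on $S \times \D^d$ that satisfies $(G_n)$.
\end{thm*}

The field may have any characteristic, and its valuation need not be discrete. The sheaf is given only on the boundary itself, rather than on a shell of positive width. The condition $(G_n)$ holds for all reflexive sheaves if $d \ge 2$, and it cannot be weakened to $(G_{n-1})$. As consequences, we obtain a ball theorem for arbitrary admissible formal schemes (Corollary~\ref{ball}), along with the analog of the theorem of Trautmann, Frisch--Guenot, and Siu and its borderline case of Thullen type (Corollary~\ref{analytic}).

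The proof studies the first differential $\delta$ in a complex that computes the cohomology of the sheaf on $S \times \partial\D^d$. If $\delta$ has closed image, then the sheaf has enough global sections. We show that locally on $S$, the image is closed if and only if an auxiliary operator has finite rank. That condition is expressed by the vanishing of minors, and so it spreads from $U$ to $S$. The use of minors goes back to Levi's proof of his extension theorem for meromorphic functions. The role of closed range is parallel to its role in the embedding problem for CR manifolds (\cite{Ko86}, \cite{BE90}).

To build the auxiliary operator we reduce a formal model of the sheaf modulo $t^a$. These reductions can have smaller depth than the sheaf itself. In \cite[Sections~3 and~5]{HHK}, Harbater, Hartmann, and Krashen overcome the corresponding problem for formal pushforwards by showing that the defect disappears after a shift that is independent of $a$; arguments of this kind also occur in the algebraization theorems of \cite{SGA2} and \cite{Ra75}. We use the same principle, in the form of a homotopy whose denominator is independent of $a$.

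\smallskip

{\bf Structure of the manuscript:} Section~\ref{background} contains terminology and the basic counterexample. Section~\ref{operators} proves two results on operators over affinoid algebras, and Section~\ref{boundaries} treats the extension of sections and the uniqueness of extensions. These are combined in Section~\ref{large} to give the key case, that of sheaves of depth at least $n+2$ (Proposition~\ref{large depth}). The general theorem is reduced to that case in Section~\ref{figures}, and the applications are given in Section~\ref{removable}.

\section{Background and context} \label{background}

Throughout, $K$ is complete with respect to a non-trivial non-archimedean absolute value, $K^\circ$ is its valuation ring, $k$ is its residue field, and $t \in K$ satisfies $0<|t|<1$. Rigid spaces are assumed quasi-separated. Points are classical points, unless the Berkovich spectrum is mentioned. A {\it subdomain} is a non-empty affinoid subdomain. We use the basic theory in \cite{BGR} freely. In particular, if $S$ is a connected smooth affinoid, then $\mc O(S)$ is an integral domain that injects into $\mc O(S')$ for each subdomain $S'$. In an admissible covering of a connected space, any two non-empty members are joined by a chain of members in which consecutive terms meet.

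A {\it model} of an affinoid algebra $A$ is a $K^\circ$-subalgebra $\Lambda$, topologically of finite type, with $\Lambda[1/t]=A$. Any finite subset of the ring $A^\circ$ of power-bounded elements lies in a model. We need the following facts from \cite[Sections~1 and~5]{BL93}. Models are coherent rings, and their finitely generated $t$-torsion-free modules are finitely presented. Moreover, a coherent sheaf on the generic fiber of a quasi-compact admissible formal scheme is induced by a $t$-torsion-free coherent sheaf on the formal scheme.

For a coherent sheaf $\ms F$ on a rigid space, let $\Sigma_m(\ms F)$ be the set of points at which $\ms F$ has depth at most $m$. The zero module has infinite depth, and the empty set has dimension $-\infty$. The sets $\Sigma_m(\ms F)$ are closed analytic, as the next proof shows. We say that $\ms F$ satisfies $(G_n)$ if
\[\dim \Sigma_{e+1}(\ms F) < e \quad \text{for } 0 \le e \le n.\]
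This is a local condition. In complex geometry it characterizes the sheaves that equal their $n$-th absolute gap sheaf; see \cite{ST71}. By the dimension of a prime $\mf p$ in a ring $B$ we mean $\dim B/\mf p$.

\begin{lem} \label{gap}
\begin{enumerate}[(a)]
\item If $f$ is a finite morphism, then $\Sigma_m(f_*\ms F) = f(\Sigma_m(\ms F))$, and $\ms F$ satisfies $(G_n)$ if and only if $f_*\ms F$ does. Finite extensions of $K$ preserve $(G_n)$.
\item A finite module $M$ over an affinoid algebra $B$ satisfies $(G_n)$ if and only if $\depth M_{\mf p} \ge 2$ for all primes $\mf p$ of dimension at most $n$. In that case, each associated prime of $M$ has dimension at least $n+2$.
\end{enumerate}
\end{lem}

\begin{proof}
The depth of $f_*\ms F$ at a point is the least depth of $\ms F$ at a point above it, and depth is unchanged under finite flat base change. This gives (a).

For (b), we may assume that $B$ is a Tate algebra in $N$ variables. Then $\depth M_{\mf p} = N - \dim \mf p - \pd M_{\mf p}$, by the Auslander--Buchsbaum formula. The locus where $\pd M_{\mf p} \ge j$ is the union of the supports of the modules $\Ext^i_B(M,B)$ for $j \le i \le N$. So it is closed, and its closed points form $\Sigma_{N-j}(M)$. Hence
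\begin{equation} \label{depth locus}
\depth M_{\mf p} \le m \iff V(\mf p) \subseteq \Sigma_{m+\dim \mf p}(M).
\end{equation}
The case $m=1$ gives the asserted equivalence. The case $m=0$ shows that $(G_n)$ also excludes associated primes of dimension $n+1$.
\end{proof}

Thus $(G_n)$ holds for a reflexive sheaf on a normal space whose components have dimension at least $n+2$.

\begin{ex} \label{sharp}
Let $\ms L$ be the line bundle on $\partial\D^2 = \{|z_1|=1\} \cup \{|z_2|=1\}$ with transition function $1+t/z_1z_2$. Its formal counterpart appears in \cite[Section~8]{HHK}. Suppose that $\ms L$ had a coherent extension to $\D^2$. The double dual of the extension would be free, since $K\langle z_1,z_2\rangle$ is factorial. So $u_1 = (1+t/z_1z_2)u_2$ for some units $u_i$ on $\{|z_i|=1\}$, which we may take to have norm one. Their common reduction is a unit in both $k[z_1^{\pm1},z_2]$ and $k[z_1,z_2^{\pm1}]$, so $u_2$ has a non-zero constant term. Comparing coefficients of $1/z_1z_2$ now gives a contradiction.

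For $n \ge 1$, the space $\D^{n-1} \times \partial\D^2$ is a Hartogs figure with base $\D^n$ and $d=1$. The pullback of $\ms L$ to it satisfies $(G_{n-1})$ and does not extend. Similarly, the transition function $1+tx/z_1z_2$ defines a line bundle on $\D^1 \times \partial\D^2$ that is trivial over $x=0$ and does not extend. So the open set $U$ in the main theorem cannot be replaced by a hypersurface.
\end{ex}

\section{Two results on operators} \label{operators}

Let $S = \Sp A$ be an affinoid, and give $A$ the norm $\|a\| = \inf\{|c| : c \in K,\ a \in c\Lambda\}$ defined by a model $\Lambda$. A {\it standard module} is the module of null families $(a_j)_{j \in J}$ in $A$, for some countable set $J$, with the supremum norm. An {\it operator} is a bounded $A$-linear map between standard modules. It is determined by its columns, which can be any bounded family in the target. Operators restrict to any subdomain $\Sp A'$, by restricting their matrix entries. We always choose a model of $A'$ that contains the image of the given one, so that restriction does not increase norms.

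An operator has {\it finite rank} if its image is finitely generated, and it is {\it elementary} if it is a composition of two operators through some $A^r$. An operator is {\it strict} if its image is closed. By the open mapping theorem, this holds if and only if there is a constant $C$ such that each $w$ in the image has a preimage of norm at most $C\|w\|$.

\begin{lem} \label{minors}
Suppose that $A$ is an integral domain. An operator $\gamma$ has finite rank if and only if all its minors of some fixed size vanish. In that case $\gamma$ is strict.
\end{lem}

\begin{proof}
If $\gamma$ has finite rank, then its large minors clearly vanish. Conversely, if they vanish, then finitely many rows span all the rows over the fraction field of $A$. Let $\gamma'$ be the operator to $A^r$ given by those rows. It has the same kernel as $\gamma$. So the image of $\gamma$ is isomorphic to a submodule of $A^r$, and is finitely generated. Submodules of $A^r$ are closed, so $\gamma'$ is strict. Hence for each $v$ there is a $v'$ with $\gamma' v' = \gamma' v$ and $\|v'\| \le C\|\gamma' v\| \le C\|\gamma v\|$. Since $\gamma v' = \gamma v$, the operator $\gamma$ is strict.
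\end{proof}

The next proof uses a Fredholm determinant and a Riesz projector, as in \cite{Se62}.

\begin{prop} \label{spread}
Let $S$ be a connected smooth affinoid, let $\delta:E \to E'$ and $h:E' \to E$ be operators, and put $\Theta = h\delta$. Assume the following.
\begin{enumerate}[(i)]
\item $\Theta - \Theta^2 = \varphi + \varepsilon$, with $\varphi$ elementary and $\|\varepsilon\|<1$.
\item For every $\eta>0$ one can write $1-\Theta = \Pi + \varphi' + \varepsilon'$, with $\|\delta\Pi\| \le \eta$, with $\varphi'$ elementary, and with $\|\varepsilon'\|<1$.
\end{enumerate}
If $\delta$ is strict over some subdomain of $S$, then $S$ is a finite union of connected subdomains over which $\delta$ is strict.
\end{prop}

\begin{proof}
For $0<\rho<1$, consider Laurent series $\sum_{j \in \mathbb Z} R_j\lambda^j$ with coefficients in a Banach algebra, such that $\|R_j\|\rho^j \to 0$ as $|j| \to \infty$. They form a Banach algebra with norm $\max \|R_j\|\rho^j$. Call a connected subdomain $S'$ {\it good} if, for some $\rho$, the element $\lambda-\Theta$ has an inverse of this form whose coefficients are operators over $S'$. A connected subdomain of a good subdomain is good.

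We first show that finitely many good subdomains cover $S$. Put $\mu = \lambda(1-\lambda)$, so that $\|\mu^{\pm1}\| = \rho^{\pm1}$. Write $\varphi = \alpha\beta$, with $\beta:E \to A^r$ and $\alpha:A^r \to E$. Then
\[(\lambda-\Theta)(1-\lambda-\Theta) = \mu - \varepsilon - \alpha\beta,\]
and the two factors on the left commute. For $\rho>\|\varepsilon\|$, the element $\mu-\varepsilon$ has inverse $\sum_{j \ge 0}\varepsilon^j\mu^{-j-1}$. So $\lambda-\Theta$ is invertible wherever
\[\Delta = \det\bigl(1-\beta(\mu-\varepsilon)^{-1}\alpha\bigr) = \sum_{j \ge 0}\Delta_j\mu^{-j}\]
is invertible. Here $\Delta_j \in A$, $\Delta_0=1$, and $\|\Delta_j\|\rho^{-j} \to 0$ for every $\rho>\|\varepsilon\|$.

Let $s$ be a point of the Berkovich spectrum of $A$. Choose $\rho$ with $\|\varepsilon\|<\rho<1$ such that the non-zero numbers $|\Delta_j(s)|\rho^{-j}$ are distinct; this excludes only countably many values. Let $l$ be the index of the largest. On a small connected subdomain $S'$ that is a neighborhood of $s$, the function $\Delta_l$ is a unit, and $|\Delta_j|\rho^{-j}<|\Delta_l|\rho^{-l}$ for all $j \ne l$. Indeed, only finitely many $j$ impose a condition. Over $S'$, the element $\Delta/(\Delta_l\mu^{-l})-1$ is then a convergent sum of commuting topologically nilpotent elements, so $\Delta$ is a unit. Thus $S'$ is good. The Berkovich spectrum is compact (\cite[Theorem~1.2.1]{Ber90}), and so we obtain the desired covering.

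Now let $S'$ be good, with $(\lambda-\Theta)^{-1} = \sum R_j\lambda^j$, and put $P = R_{-1}$. The $R_j$ commute with every operator that commutes with $\Theta$; so they commute with $\Theta$ and with each other. Comparing coefficients gives, for $j \ge 0$,
\[P = 1+R_0\Theta, \qquad \Theta^jP = R_{-1-j}, \qquad R_0 = \Theta^jR_j.\]
Hence $\|\Theta^jP\| \to 0$. Also $P(P-1) = R_{-2-j}R_j$ for every $j \ge 0$, and this tends to zero. So $P^2=P$. We make two claims.

{\it If $\delta P$ has finite rank, then $\delta$ is strict over $S'$.} For any $v$ we have $v-Pv = -R_0h\delta v$. So $\|v-Pv\|$, and hence also $\|\delta Pv\|$, is bounded by a constant times $\|\delta v\|$. By Lemma~\ref{minors}, there is a $w$ satisfying a bound of the same kind, with $\delta Pw = \delta Pv$. Then $v-Pv+Pw$ is a preimage of $\delta v$ with the required bound.

{\it If $\delta$ is strict over a subdomain containing $S'$, then $\delta P$ has finite rank.} Apply (ii) with $\eta$ small. Using strictness column by column, we find an operator $\Xi$ over the larger subdomain with $\delta\Xi = \delta\Pi$ and $\|\Xi\|<1$. Restrict to $S'$, and let $\mc I$ be the right ideal of endomorphisms $f$ such that $\delta f$ has finite rank. If $f \in \mc I$, then $\Theta f$ has finite rank. So $\mc I$ is stable under left multiplication by $\Theta$ and by $P = 1+R_0\Theta$. We have
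\[1-\Theta = (\Pi-\Xi+\varphi') + (\Xi+\varepsilon'),\]
and the first summand lies in $\mc I$. So $u = (1-\Xi-\varepsilon')^{-1}$ satisfies $\|u\| \le 1$ and $\Theta u \equiv 1$ modulo $\mc I$. By induction, $\Theta^ju^j \equiv 1$ for all $j$. Therefore
\[P(1-P\Theta^ju^j) = P(1-\Theta^ju^j) \in \mc I.\]
For large $j$ the operator $1-P\Theta^ju^j$ is invertible. So $P \in \mc I$, proving the claim.

Let $S''$ be a connected subdomain of a good subdomain $S'$. By Lemma~\ref{minors}, $\delta P$ has finite rank over $S'$ if and only if it does over $S''$. So by the two claims, $\delta$ is strict over $S'$ if and only if it is strict over $S''$. Finally, the subdomain in the hypothesis meets a member of our covering, and by the claims $\delta$ is strict over each connected component of the intersection. So it is strict over that member. Passing along chains of overlapping members, it is strict over all of them.
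\end{proof}

\section{Polydiscs and their boundaries} \label{boundaries}

In this section and the next, $S = \Sp A$ is a smooth affinoid of pure dimension $n$, and $d \ge 2$. Write $X_S = S \times \D^d$ and $W_S = S \times \partial\D^d$, with coordinates $z = (z_1,\dots,z_d)$ on $\D^d$. For $I \subseteq \{1,\dots,d\}$, let $X_{S,I} \subseteq X_S$ be the subdomain on which $|z_i|=1$ for all $i \in I$. Thus $W_S$ is the union of the sets $X_{S,i}$.

A closed analytic subset of $X_S$ that misses $W_S$ is finite over $S$, because the $z_i$ are topologically nilpotent on it by the maximum principle. In particular, it has dimension at most $n$.

\begin{lem} \label{sections}
Let $Y = X_{S,I}$, where $I$ may be empty. For $j=1,\dots,d$, let $f_j \in A^\circ[z_j]$ be monic of positive degree, and let $Y' \subseteq Y$ be the set where $\max_j|f_j|=1$.
\begin{enumerate}[(a)]
\item $H^0(Y',\mc O) = \mc O(Y)$, and $H^q(Y',\mc O)=0$ for $0<q<d-1$.
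\item Let $\ms M$ be a coherent sheaf on $Y$ that satisfies $(G_n)$. Then $\ms M(Y) = \ms M(Y')$. Hence for every coherent $\ms N$ on $Y$, each morphism $\ms N \to \ms M$ over $Y'$ extends uniquely to $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a model $\Lambda$ containing the coefficients of the $f_j$, and consider the augmented \v Cech complex of completed localizations of $\Lambda\langle z, z_i^{-1} : i \in I\rangle$ at the $f_j$. Modulo $t$, this ring is flat over the polynomial ring $(\Lambda/t)[f_1,\dots,f_d]$. So modulo $t$ the complex is exact except at its last term. Its terms are complete and $t$-torsion-free, so by successive approximation the same holds for the complex itself. Inverting $t$ gives (a).

Let $B = \mc O(Y)$, a regular ring whose maximal ideals have height $n+d$. By (a) and dimension shifting, restriction to $Y'$ is injective on finite $B$-modules of projective dimension at most $d-1$. It is bijective on those of projective dimension at most $d-2$.

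Next, we note the following.
\begin{itemize}
\item[$(*)$] A finite $B$-module $M$ whose associated primes have height at most $m$ embeds in a finite module of projective dimension at most $m$.
\end{itemize}
By primary decomposition we may assume that $M$ has a single associated prime $\mf q$. Let $\bar B$ be the quotient of $B$ by a regular sequence in the annihilator of $M$ whose length is the height of $\mf q$. Then $\bar B_{\mf q}$ is Artinian and Gorenstein, so $M_{\mf q}$ embeds in some $\bar B_{\mf q}^r$. Clearing denominators gives a map $M \to \bar B^r$. Its kernel vanishes at $\mf q$ and is therefore zero. This proves $(*)$.

By $(*)$, restriction to $Y'$ is injective on finite modules with no associated prime of dimension at most $n$. Now let $M = \ms M(Y)$. By $(*)$ and Lemma~\ref{gap}(b), we have $M \subseteq N$ with $\pd N \le d-2$. At a prime of dimension at most $n$, both $M$ and $N$ have depth at least two; so $N/M$ has positive depth there. Thus restriction is bijective on $N$ and injective on $N/M$, and hence it is bijective on $M$. The last assertion follows by choosing a presentation of $\ms N$.
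\end{proof}

We say that a coherent sheaf $\ms F$ on $W_S$ {\it extends over} an open subset $S' \subseteq S$ if $\ms F|_{W_{S'}}$ is the restriction of a coherent sheaf on $X_{S'}$.

\begin{lem} \label{hull}
Let $\ms F$ be a coherent sheaf on $W_S$ that satisfies $(G_n)$.
\begin{enumerate}[(a)]
\item If $\ms F$ extends over $S$, then it has an extension that satisfies $(G_n)$. This extension is unique up to unique isomorphism, and its module of global sections is $\ms F(W_S)$.
\item If $\ms F$ extends over each member of a finite covering of $S$ by subdomains, or if it extends after a finite extension of $K$, then it extends over $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a finite $A\langle z\rangle$-module that extends $\ms F$. Its largest submodule of dimension at most $n$ vanishes on $W_S$, by Lemma~\ref{gap}(b); so we may divide by that submodule. If $\mf p$ were an associated prime of $M$ of dimension $n+1$, then $V(\mf p)$ would meet $W_S$, and it would lie in $\Sigma_{n+1}(M)$ by \eqref{depth locus}. This contradicts $(G_n)$ for $\ms F$. So by $(*)$ we have $M \subseteq N$ with $\pd N \le d-2$.

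Let $M' \subseteq N$ be the inverse image of the largest submodule of $N/M$ of dimension at most $n$. At primes of dimension at most $n$, the module $N$ has depth at least two and $N/M'$ has positive depth. So $M'$ satisfies $(G_n)$. On $X_{S,i}$, both $M$ and $M'$ satisfy $(G_n)$, so $M'/M$ has no associated prime of dimension at most $n$ there. Since its dimension is at most $n$, it vanishes there. Thus $M'$ extends $\ms F$. The rest of (a) follows from Lemma~\ref{sections}(b), with $f_j=z_j$.

By uniqueness, the extensions given by (a) over the members of a covering can be glued. Also by (a), $\ms F$ extends over $S$ if and only if $\ms F(W_S)$ is finite over $A\langle z\rangle$ and its associated sheaf maps isomorphically to $\ms F$ on $W_S$. This condition descends along finite extensions of $K$, which proves (b).
\end{proof}

\section{Sheaves of large depth} \label{large}

In this section $\ms F$ is a coherent sheaf on $W_S$ that has depth at least $n+2$ at every point. Equivalently, each $\ms F(X_{S,i})$ has projective dimension at most $d-2$. Such a sheaf satisfies $(G_n)$, but it need not be flat over $S$. So we begin by replacing its \v Cech complex by a complex of standard modules.

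Fix a model $\Lambda$ of $A$, and let $B_I = \Lambda\langle z, z_i^{-1} : i \in I\rangle$. Choose a $t$-torsion-free coherent sheaf $\ms M$ on $\bigcup_i \Spf B_i$ that induces $\ms F$, and for $I \ne \emptyset$ let $M_I$ be its module of sections over $\Spf B_I$. Write $\Lambda_a = \Lambda/t^a$. The reduction $\ms M/t^a$ is a finitely presented sheaf on the quasi-affine scheme $V_a = \Spec\Lambda_a[z] \smallsetminus V(z_1,\dots,z_d)$.

By a {\it system} we mean a family $N = (N_I)_{I \ne \emptyset}$ of finitely generated $t$-torsion-free $B_I$-modules, with compatible $B_I$-linear maps $N_I \to N_J$ for $I \subseteq J$. Its alternating \v Cech complex $\check C(N)$ is exact in $N$. Let $L^I$ be the system whose $J$-th term is $B_J$ if $J \supseteq I$, and is zero otherwise. A map $L^I \to N$ is the same as an element of $N_I$. Since the rings $B_I$ are coherent, the system $M = (M_I)$ has a left resolution $L_\bullet$ by finite sums of systems $L^I$. Let $(T,\delta)$ be the total complex of $\check C(L_\bullet)$.

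The complex $T$ is bounded above, and each term is a finite sum of rings $B_J$. So $T^q[1/t]$ is a standard module, with a basis of Laurent monomials. The map $T \to \check C(M)$ is a $\Lambda\langle z\rangle$-linear quasi-isomorphism of $t$-torsion-free complexes. Hence
\[H^q(T/t^a) = H^q(V_a,\ms M/t^a).\]
Restricting $T[1/t]$ to a subdomain $S'$ replaces each $B_J[1/t]$ by the flat algebra $\mc O(X_{S',J})$. So the resulting complex $T_{S'}$ has a continuous quasi-isomorphism to the \v Cech complex of $\ms F|_{W_{S'}}$.

\begin{lem} \label{lifting}
Let $a,b \ge 1$ and let $\xi \in H^0(T/t^a)$. For all but finitely many monomials $z^\alpha$, every cocycle that represents $z^\alpha\xi$ lifts to a cocycle in $T^0/t^{a+b}$.
\end{lem}

\begin{proof}
The obstruction to lifting is $z^\alpha$ times the image of $\xi$ under the connecting map to $H^1(T/t^b) = H^1(V_b,\ms M/t^b)$. This module vanishes after inverting $z_i$, because the locus $z_i \ne 0$ in $V_b$ is affine. So the image of $\xi$ is killed by a power of each $z_i$.
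\end{proof}

\begin{prop} \label{parametrix}
There is an operator $h:T^1[1/t] \to T^0[1/t]$ such that $h$ and $\delta:T^0[1/t] \to T^1[1/t]$ satisfy conditions (i) and (ii) of Proposition~\ref{spread}.
\end{prop}

\begin{proof}
We write $\delta$ for the differential of every complex that occurs. We will repeatedly transport identities along a homotopy equivalence $f$ with homotopy inverse $f'$, as follows. Suppose that a scalar $c$ satisfies $c = \delta H + H\delta + \psi$ in one degree of the source, and that $ff' = 1+\delta H'+H'\delta$. Then in the same degree of the target,
\begin{equation} \label{transport}
c = \delta H'' + H''\delta + f\psi f', \qquad \text{where } H'' = fHf'-cH'.
\end{equation}

For each $i$, choose a resolution $Q_{i,\bullet}$ of $M_i$ by finite free $B_i$-modules. After inverting $t$, the cokernel of $Q_{i,d-1} \to Q_{i,d-2}$ is projective. So the identity of $Q_{i,d-1}[1/t]$ has the form $\delta H+H\delta$. Clearing denominators, we find an $N \ge 0$ such that $t^N$ has this form on $Q_{i,d-1}$ for every $i$. Now put
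\[c = t^{dN}, \qquad a = 2dN+1.\]

The sheaf $\ms M/t^a$ extends to a finitely presented module over the coherent ring $R = \Lambda_a[z]$, by \cite[Section~01PD]{stacks}. Let $G_\bullet$ be a resolution of this module by finite free $R$-modules. Both $G_\bullet[1/z_i]$ and $Q_{i,\bullet}/t^a$ are free resolutions of $M_i/t^a$, so they are homotopy equivalent. Applying \eqref{transport} and clearing denominators, we obtain an integer $m \ge 0$ and $R$-linear maps $H_i:G_\bullet \to G_{\bullet+1}$ such that
\begin{equation} \label{local homotopy}
t^Nz_i^m = \delta H_i + H_i\delta \quad \text{on } G_{d-1}.
\end{equation}

Let $C$ be the \v Cech complex of the structure sheaf of $V_a$. Its only cohomology modules are $H^0 = R$ and $H^{d-1} = \Omega$. Here $\Omega$ is free over $\Lambda_a$ on the monomials $z^{-\beta}$ with all $\beta_i>0$. Let $s_i$ be the $\Lambda_a$-linear endomorphism of $\Omega$ that sends $z^{-\beta}$ to $z_i^{-m}z^{-\beta}$. Thus $z_i^ms_i=1$. Using bases of the $G_j$, let $s_i$ act on the terms of $G_\bullet \otimes_R \Omega$, and set
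\[g_i = t^N - \delta(H_is_i) - (H_is_i)\delta.\]
This is a $\Lambda_a$-linear chain map that is homotopic to $t^N$. By \eqref{local homotopy}, on $G_{d-1} \otimes \Omega$ it equals $H_i(\delta s_i - s_i\delta)$. So it kills each basis vector $e \otimes z^{-\beta}$ for which $\beta_i$ exceeds the degrees of the entries of $\delta:G_{d-1} \to G_{d-2}$. Moreover, on this module each $g_j$ changes exponents by a bounded amount. Hence $g_1\cdots g_d$ kills all but finitely many basis vectors of $G_{d-1} \otimes \Omega$. This product is homotopic to $c$. So on $G_{d-1} \otimes \Omega$ we have an identity
\begin{equation} \label{finite error}
c = \delta H + H\delta + \varphi,
\end{equation}
in which $\varphi$ factors through a finite free $\Lambda_a$-module.

Let $\mc C$ be the total complex of $G_\bullet \otimes_R C$. It contains $G_\bullet = G_\bullet \otimes_R R$ as a subcomplex, whose term $G_0$ consists of cocycles of degree zero. The quotient $\mc C/G_\bullet$ maps quasi-isomorphically to $G_\bullet \otimes \Omega$, shifted so that $G_{d-1} \otimes \Omega$ is in degree zero. Both are bounded above complexes of free $\Lambda_a$-modules, so this map is a $\Lambda_a$-linear homotopy equivalence. Thus an identity of the form \eqref{finite error} holds in degree zero of $\mc C/G_\bullet$. Lifting its terms by a degreewise splitting, we obtain such an identity on $\mc C^0$, with an additional term that takes values in $G_0$.

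The complexes $\mc C$ and $T/t^a$ are also bounded above and free over $\Lambda_a$, and both have $R$-linear quasi-isomorphisms to $\check C(M)/t^a$. So there is a $\Lambda_a$-linear homotopy equivalence $\mc C \to T/t^a$ that is $R$-linear on cohomology. Let $\sigma$ be its restriction to $G_0$. By \eqref{transport}, on $T^0/t^a$ we have
\[c = H\delta + \varphi + (\delta H + \sigma\pi),\]
for new $\Lambda_a$-linear maps $H$ and $\varphi$ and a map $\pi:T^0/t^a \to G_0$. Again $\varphi$ factors through a finite free module. The term in parentheses takes values in the cocycles.

Lift $H:T^1/t^a \to T^0/t^a$ and the two factors of $\varphi$ to $\Lambda$, column by column, keeping the same names. Put $h = c^{-1}H$ and $\Theta = h\delta$. Then
\[c(1-\Theta) = \varphi + \Psi,\]
where $\Psi:T^0 \to T^0$ lifts $\delta H+\sigma\pi$. In particular $\delta\Psi \equiv 0$ modulo $t^a$. So
\[\Theta-\Theta^2 = c^{-1}\Theta\varphi + c^{-2}H\delta\Psi,\]
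and the last term has norm at most $|t^a/c^2| = |t|$. This proves (i).

For (ii), let $b \ge 1$. The module $G_0$ has a $\Lambda_a$-basis $\{z^\alpha e_j\}$, with finitely many $e_j$, and the class of $\sigma(z^\alpha e_j)$ is $z^\alpha$ times that of $\sigma(e_j)$. So by Lemma~\ref{lifting} we can write $\sigma = \sigma_1+\sigma_2$, where $\sigma_1$ kills all but finitely many basis vectors, and where the values of $\sigma_2$ lift to cocycles modulo $t^{a+b}$. Coboundaries also lift in this way. Hence $\delta H+\sigma_2\pi$ has a lift $\Psi_b:T^0 \to T^0$ with $\delta\Psi_b \equiv 0$ modulo $t^{a+b}$. Let $\varphi_b$ be an elementary lift of $\sigma_1\pi$. Then $\Psi \equiv \Psi_b+\varphi_b$ modulo $t^a$, and so
\[1-\Theta = c^{-1}\Psi_b + c^{-1}(\varphi+\varphi_b) + \varepsilon', \qquad \|\varepsilon'\| \le |t^a/c|<1.\]
Taking $b$ large gives (ii).
\end{proof}

For the rest of this section, $\delta$ denotes the operator $T^0[1/t] \to T^1[1/t]$.

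\begin{lem} \label{strict}
\begin{enumerate}[(a)]
\item If $\ms F$ extends over a subdomain $U$, then $\delta$ is strict over some subdomain of $U$.
\item If $\delta$ is strict over a subdomain $S'$, then $\ms F|_{W_{S'}}$ is generated by finitely many global sections.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $\ms N$ be the extension to $X_U$ given by Lemma~\ref{hull}(a). The set $\Sigma_{n+1}(\ms N)$ has dimension less than $n$ and misses $W_U$. So it is finite over $U$, with nowhere dense closed image. After shrinking $U$ we may assume that it is empty. Then $\ms N$ has a resolution $0 \to \ms Q_{d-2} \to \cdots \to \ms Q_0 \to \ms N \to 0$ by direct summands of finite free sheaves. By Lemma~\ref{sections}(a), the connecting maps in \v Cech cohomology give an injection
\[H^1(T_U) = H^1(W_U,\ms F) \to H^{d-1}(W_U,\ms Q_{d-2}).\]
It is continuous for the quotient topologies, by the open mapping theorem. The target is Hausdorff, because $H^{d-1}(W_U,\mc O)$ is the Banach space of Laurent series in which all exponents are negative. So $H^1(T_U)$ is Hausdorff, which means that $\delta$ has closed image over $U$.

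For (b), since $V_1$ is quasi-affine, there are $v_1,\dots,v_r \in T^0$ that are cocycles modulo $t$ and whose classes generate the sheaf $\ms M/t$. Given $b$, Lemma~\ref{lifting} provides an integer $m$ and elements $v_{ij} \in z_i^mv_j+tT^0$ with $\delta v_{ij} \in t^bT^1$. Take $b$ large. By strictness, there are $w_{ij} \in T^0_{S'}$ with $\delta w_{ij} = \delta v_{ij}$ and $\|w_{ij}\|<|t|$. The cocycles $v_{ij}-w_{ij}$ define global sections $\xi_{ij}$ of $\ms F|_{W_{S'}}$.

Let $\Lambda'$ be the chosen model of $\mc O(S')$, and let $M_i' \subseteq \ms F(X_{S',i})$ be the $\Lambda'\langle z,z_i^{-1}\rangle$-module generated by $M_i$. The images of the $v_j$ generate $M_i'/tM_i'$. The restriction of $\xi_{ij}$ lies in $M_i'$, and it is congruent modulo $tM_i'$ to the image of $z_i^mv_j$. By Nakayama's lemma, $\xi_{i1},\dots,\xi_{ir}$ generate $M_i'$. So they generate $\ms F$ on $X_{S',i}$.
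\end{proof}

We can now prove the key case of the main theorem.

\begin{prop} \label{large depth}
Let $S$ be a connected smooth affinoid of dimension $n$, and let $\ms F$ be a coherent sheaf on $W_S$ of depth at least $n+2$ at every point. If $\ms F$ extends over some subdomain, then it extends over $S$.
\end{prop}

\begin{proof}
By Lemma~\ref{strict} and Propositions~\ref{parametrix} and~\ref{spread}, there is a finite covering of $S$ by connected subdomains $S'$ for which there is a surjection $\mc O^r \to \ms F$ on $W_{S'}$. By connectedness and Lemma~\ref{hull}(b), it is enough to show that if $\ms F$ extends over a subdomain $U$ of such an $S'$, then it extends over $S'$.

The kernel $\ms K$ of $\mc O^r \to \ms F$ also has depth at least $n+2$ everywhere. By Lemmas~\ref{hull}(a) and~\ref{sections}(b), the map $\mc O^r \to \ms F$ extends to a map of coherent sheaves on $X_U$. So $\ms K$ extends over $U$. The first sentence of the proof thus applies to $\ms K$ and $S'$. It gives a finite covering of $S'$ by subdomains $S''$ such that $\ms F|_{W_{S''}}$ is the cokernel of a matrix with entries in $\mc O(W_{S''}) = \mc O(X_{S''})$. So $\ms F$ extends over each $S''$, and hence over $S'$.
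\end{proof}

\section{Hartogs figures} \label{figures}

In the three lemmas below, $S = \Sp A$ is a connected smooth affinoid of dimension $n \ge 1$, we have $d \ge 2$, and $\ms F$ is a coherent sheaf on $W_S$ that satisfies $(G_n)$. The hypothesis of Proposition~\ref{large depth} fails only along $\Sigma = \Sigma_{n+1}(\ms F)$, which has dimension at most $n-1$. Our strategy is to enlarge the hole until it contains $\Sigma$.

\begin{lem} \label{enlarge}
Suppose that there are monic polynomials $f_j \in A^\circ[z_j]$, for $j=1,\dots,d$, with $|f_j|<1$ on $\Sigma$. If $\ms F$ extends over some subdomain, then it extends over $S$.
\end{lem}

\begin{proof}
Replace $f_j$ by $z_jf_j$. These polynomials define a finite $S$-morphism $f:X_S \to X_S$, and $W' = f^{-1}(W_S)$ is contained in $W_S \smallsetminus \Sigma$. The sheaf $f_*(\ms F|_{W'})$ has depth at least $n+2$ everywhere, and it extends over a subdomain. By Proposition~\ref{large depth}, it extends over $S$. So by Lemmas~\ref{hull}(a) and~\ref{gap}(a), $\ms F(W')$ is a finite $A\langle z\rangle$-module, whose associated sheaf $\ms N$ satisfies $(G_n)$ and is isomorphic to $\ms F$ on $W'$. By Lemma~\ref{sections}(b), this isomorphism and its inverse extend uniquely to each $X_{S,I}$ with $I \ne \emptyset$. Hence $\ms N|_{W_S} \cong \ms F$.
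\end{proof}

Now let $\nu:S \to \D^n$ be a finite surjective morphism, and let $x = (x_1,\dots,x_n)$ be the coordinates on $\D^n$. The reduction of an affinoid algebra is a finitely generated $k$-algebra of the same dimension (see \cite[Section~6.3.4]{BGR}). So there is a closed subset $\bar\Sigma \subset \A^n_k \times \A^d_k$, of dimension at most $n-1$, that contains the reductions of all the points of $(\nu \times 1)(\Sigma)$.

For $g \in K^\circ\langle x\rangle$ with non-zero reduction $\bar g$, let $S_g \subseteq S$ be the subdomain on which $|g \circ \nu|=1$. Suppose that $\bar\Sigma$ is finite over the locus $\bar g \ne 0$ in $\A^n_k$. Then over that locus, each $z_j$ satisfies a monic equation on $\bar\Sigma$ with coefficients in $k[x,1/\bar g]$. Lifting these equations, we see that Lemma~\ref{enlarge} applies over each connected component of $S_g$.

\begin{lem} \label{dense}
If $\ms F$ extends over $S_g$ for some $g$ with $\bar g \ne 0$, then it extends over $S$.
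\end{lem}

\begin{proof}
By Lemmas~\ref{gap}(a) and~\ref{hull}(a), we may replace $\ms F$ by $(\nu \times 1)_*\ms F$, and so assume that $S = \D^n$. By Lemma~\ref{hull}(b) we may also make a finite extension of $K$.

The closure of $\bar\Sigma$ in $\mathbb P^{n+d}_k$ meets the hyperplane at infinity in dimension at most $n-2$. So it misses a general linear subspace of codimension $n$ in that hyperplane. Hence, after a finite extension, there is an $n$-tuple $\ell$ of linear forms in $z$ over $K^\circ$ such that $x+\bar\ell(z)$ defines a finite map $\bar\Sigma \to \A^n_k$. Consider the automorphism $\tau(x,z) = (x+\ell(z),z)$ of $X_S$. It preserves $W_S$, and it does not change the reduction of any point outside $W_S$. So it preserves $W_S \cup X_{S_g}$. Since $\ms F$ has a coherent extension to this union, $\tau_*\ms F$ extends over $S_g$. By the choice of $\ell$, Lemma~\ref{enlarge} applies to $\tau_*\ms F$ over all of $S$. So $\tau_*\ms F$ extends over $S$, and hence so does $\ms F$.
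\end{proof}

The next proof uses two affine open sets that cover all but a subset of codimension two, a device that is also used in \cite[Section~6]{HHK}.

\begin{lem} \label{divisor}
Suppose that $\ms F$ extends over a subdomain $U$, and that the reductions of the points of $\nu(U)$ do not lie in a closed subset of $\A^n_k$ of codimension at least two. Then $\ms F$ extends over $S$.
\end{lem}

\begin{proof}
The closure of $\bar\Sigma$ in $\A^n_k \times \mathbb P^d_k$ meets the divisor at infinity in dimension at most $n-2$. Let $Z \subset \A^n_k$ be the image of this intersection. Then $Z$ is closed of codimension at least two. Over the complement of $Z$, the set $\bar\Sigma$ is proper and affine, and hence finite. If $Z$ is empty we are done, by Lemma~\ref{enlarge}. So assume that it is not; thus $n \ge 2$.

The substitutions used in Noether normalization lift to automorphisms of $\D^n$. So we may assume that $Z$ is finite over $\Spec k[x_3,\dots,x_n]$. For $i=1,2$, choose a monic polynomial $g_i \in K^\circ[x_3,\dots,x_n][x_i]$ of positive degree whose reduction vanishes on $Z$. Then Lemma~\ref{enlarge} applies over each connected component of $S_{g_1}$ and of $S_{g_2}$.

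Since $S$ is smooth, $A$ is a finite projective $K\langle x\rangle$-module. So Lemma~\ref{sections}(a), applied to $\D^{n-2} \times \D^2$, shows that $\mc O(S_{g_1} \cup S_{g_2}) = A$. Thus $S_{g_1} \cup S_{g_2}$ is connected. It meets $U$, because $\bar g_1=\bar g_2=0$ defines a set of codimension two. Applying Lemma~\ref{enlarge} along chains of overlapping components, we find that $\ms F$ extends over every component of $S_{g_1}$. Now use Lemma~\ref{dense}.
\end{proof}

\begin{thm} \label{main}
Let $S$ be a connected smooth rigid space of dimension $n$ over $K$, let $U \subseteq S$ be a non-empty affinoid open subset, and let $H = (S \times \partial\D^d) \cup (U \times \D^d)$. Then restriction is an equivalence from the category of coherent sheaves on $S \times \D^d$ that satisfy $(G_n)$ to the category of coherent sheaves on $H$ that satisfy $(G_n)$.

More precisely, a coherent sheaf $\ms F$ on $S \times \partial\D^d$ that satisfies $(G_n)$, and that extends over $U$, has a unique extension to $S \times \D^d$ that satisfies $(G_n)$.
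\end{thm}

\begin{proof}
If $d \le 1$, then all the sheaves satisfying $(G_n)$ are zero, by Lemma~\ref{gap}(b). So assume that $d \ge 2$. Full faithfulness and uniqueness follow from Lemma~\ref{sections}(b). Given a sheaf on $H$ satisfying $(G_n)$, any $(G_n)$-extension of its restriction to $S \times \partial\D^d$ agrees with it on $U \times \D^d$, by uniqueness. So only the existence in the second assertion remains. Choose an admissible covering of $S$ by connected affinoids. By Lemma~\ref{hull}(a) and connectedness, we are reduced to the case that $S$ is affinoid and $n \ge 1$, and to showing that $\ms F$ extends over $S$.

Pick a point $s \in U$ and a finite surjective morphism $\nu:S \to \D^n$. After composing $\nu$ with the finite map given by the minimal polynomials of the coordinates of $\nu(s)$, we may assume that $\nu(s)=0$. For $r \in |K^\times|$ with $r<1$, write $\D(r)$ for the closed disc of radius $r$. For $0 \le j \le n$, let $S_j$ be the connected component of $\nu^{-1}(\D^j \times \D(r)^{n-j})$ that contains $s$. Thus $S_0 \subseteq S_1 \subseteq \cdots \subseteq S_n = S$. The fiber $\nu^{-1}(0)$ is finite, and $U$ is a neighborhood of $s$ in the compact Berkovich spectrum of $\mc O(S)$. So $S_0 \subseteq U$ if $r$ is small. Fix such an $r$; then $\ms F$ extends over $S_0$.

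Each $S_j$ has dimension $n$ and is finite over $\D^j \times \D(r)^{n-j}$, so it maps onto this polydisc. For $j \ge 1$, identify the polydisc with $\D^n$ by rescaling. The image of $S_{j-1}$ is then the set $|x_j| \le r$, whose reduction is a hyperplane. By Lemma~\ref{divisor}, if $\ms F$ extends over $S_{j-1}$ then it extends over $S_j$. By induction it extends over $S$.
\end{proof}

\section{Removable sets} \label{removable}

If the hole has one dimension to spare, then no hypothesis of partial extension is needed. For discretely valued $K$, the following consequence is in the range of the Noetherian algebraization theorems of \cite{SGA2}, \cite{Ra75}, and the chapter ``Algebraic and Formal Geometry'' of \cite{stacks}; the point here is that $K$ is arbitrary. A related theorem over a complex manifold with a formal parameter is proved in \cite{KV14}.

\begin{cor} \label{ball}
Let $\mf Y$ be an admissible formal $K^\circ$-scheme, let $Z$ be a closed subset of its special fiber of dimension at most $n$, and let $\mf V = \mf Y \smallsetminus Z$. Then restriction is an equivalence between the coherent sheaves satisfying $(G_{n+1})$ on the generic fiber $\mf Y_K$ and those on $\mf V_K$.
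\end{cor}

\begin{proof}
The space $\D^n \times \partial\D^d$ is a Hartogs figure, with base $\D^n \times \D^1$ having coordinates $x$ and $z_1$, with $U = \{|z_1|=1\}$, and with fiber $\D^{d-1}$. So the case of $\D^n \times \partial\D^d \subset \D^n \times \D^d$ is Theorem~\ref{main} for $n+1$.

In general the assertion is local, so let $\mf Y = \Spf B$. Choose $x_1,\dots,x_n \in B$ that define a finite map $Z \to \A^n_k$. For each member $y$ of a finite set of generators of the $k$-algebra $B \otimes k$, choose a monic polynomial $p_y$ over $k[x]$ of positive degree such that $p_y(y)$ vanishes on $Z$. Let $z_1,\dots,z_d \in B$, with $d \ge 3$, lift a set of equations of $Z$ that includes the elements $p_y(y)$. Then $(x,z)$ is finite on the special fiber. So it defines a finite morphism $f:\mf Y_K \to \D^n \times \D^d$, and $\mf V_K = f^{-1}(\D^n \times \partial\D^d)$.

Let $\ms F$ on $\mf V_K$ satisfy $(G_{n+1})$. By the first case applied to $f_*\ms F$, together with Lemmas~\ref{gap}(a) and~\ref{sections}(b), the $B[1/t]$-module $\ms F(\mf V_K)$ is finite, satisfies $(G_{n+1})$, and extends $\ms F$. The same two lemmas show that $\ms N(\mf Y_K) = \ms N(\mf V_K)$ for each $\ms N$ on $\mf Y_K$ that satisfies $(G_{n+1})$. This gives full faithfulness.
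\end{proof}

By Example~\ref{sharp}, one cannot replace $(G_{n+1})$ by $(G_n)$ here. To pass from tubes to analytic subsets, we let the radius tend to zero.

\begin{lem} \label{punctured}
Let $S$ be a smooth affinoid of pure dimension $n$, let $d \ge 2$, and let $X^* = S \times (\D^d \smallsetminus \{0\})$.
\begin{enumerate}[(a)]
\item If a coherent sheaf $\ms N$ on $X_S$ satisfies $(G_n)$, then $\ms N(X_S) = \ms N(X^*)$.
\item Let $\ms F$ be a coherent sheaf on $X^*$ that satisfies $(G_n)$. Suppose that for each $r \in |K^\times|$ with $r \le 1$, its restriction to $S \times \partial(\D(r)^d)$ extends to $S \times \D(r)^d$. Then $\ms F$ has an extension to $X_S$ that satisfies $(G_n)$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $X_r = \{\max|z_i| \ge r\}$ form an admissible covering of $X^*$. Given a section of $\ms N$ over $X^*$, its restriction to $X_r$ extends to $X_S$, by Lemma~\ref{sections}(b) applied to $S \times \D(r)^d$. These extensions agree on $W_S$, so by the same lemma they are all equal, and are unique. This proves (a).

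For (b), glue $\ms F|_{X_r}$ to the extension on $S \times \D(r)^d$ given by Lemma~\ref{hull}(a). This yields a sheaf $\ms F_r$ on $X_S$ that satisfies $(G_n)$. For $r'<r$, there is a unique isomorphism $\ms F_r \to \ms F_{r'}$ that is the identity on $X_r$. So $\ms F_1$ extends $\ms F$.
\end{proof}

\begin{cor} \label{analytic}
Let $Y$ be a rigid space, let $Z$ be a closed analytic subset of dimension at most $n$, and let $j:Y \smallsetminus Z \to Y$ be the inclusion. Let $\ms F$ be a coherent sheaf on $Y \smallsetminus Z$. Then $j_*\ms F$ is coherent in each of the following cases.
\begin{enumerate}[(a)]
\item $\ms F$ satisfies $(G_{n+1})$. For example, this holds if $\ms F$ is reflexive and $Y$ is normal of pure dimension at least $n+3$.
\item $\ms F$ satisfies $(G_n)$, and each $n$-dimensional irreducible component of the reduced space $Z$ is generically smooth and contains a point near which $j_*\ms F$ is coherent.
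\end{enumerate}
\end{cor}

The smoothness assumption in (b) is automatic in characteristic zero.

\begin{proof}
First suppose that $Y$ is affinoid, and embed it in a polydisc. By Noether normalization for $Z$, there are $x_1,\dots,x_n \in \mc O(Y)^\circ$ that define a finite map $Z \to \D^n$. On $Z$, each coordinate of the polydisc satisfies a monic equation over $K^\circ\langle x\rangle$. As in the proof of Corollary~\ref{ball}, we obtain a finite morphism $f:Y \to \D^n \times \D^d$, with $d \ge 3$ and $Z = f^{-1}(\D^n \times \{0\})$. Since this can be done on every affinoid, Lemma~\ref{punctured}(a) shows that $\ms N = j_*j^*\ms N$ for each coherent $\ms N$ on $Y$ that satisfies $(G_n)$.

Part (a) is local, so we may use $f$. By Corollary~\ref{ball}, the sheaf $f_*\ms F$ satisfies the hypothesis of Lemma~\ref{punctured}(b). Hence $\ms F(Y \smallsetminus Z)$ is a finite $\mc O(Y)$-module, whose associated sheaf satisfies $(G_n)$ and extends $\ms F$. That sheaf is $j_*\ms F$, by the previous paragraph.

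For (b), let $Z_1 \subseteq Z$ be the locus where $Z$ is not smooth of dimension $n$. It is a closed analytic subset of dimension at most $n-1$. By (a) for $n-1$, it suffices to show that on $Y \smallsetminus Z_1$, the sheaf $j_*\ms F$ is coherent and satisfies $(G_n)$. The connected components of $Z \smallsetminus Z_1$ are dense in the respective $n$-dimensional irreducible components of $Z$ (see \cite[Section~2]{Co99}). So we may assume that $Z$ is smooth of pure dimension $n$, and that each of its connected components has a point near which $j_*\ms F$ is coherent.

A smooth closed subspace of a polydisc locally has a tubular neighborhood that is a product with a polydisc, by \cite[Theorem~1.18]{Ki67}. So $Y$ has an admissible covering in which each member that meets $Z$ is a closed subspace of some $S \times \D^d$, meeting $Z$ in $S \times \{0\}$. Here $S$ is a connected smooth affinoid, and we may take $d \ge 2$. Suppose that $j_*\ms F$ is coherent near one point of $S \times \{0\}$. Then for each $r$, the restriction of $\ms F$ to $S \times \partial(\D(r)^d)$ extends over a subdomain of $S$. By Theorem~\ref{main} and Lemma~\ref{punctured}, $j_*\ms F$ is coherent and satisfies $(G_n)$ on all of $S \times \D^d$. The result follows by passing along chains of overlapping sets $S$ in each connected component of $Z$.
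\end{proof}

\end{document}
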